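\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{recollection}[theorem]{Recollection}

\newcommand{\T}{\mathscr T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fa}{\mathfrak a}
\newcommand{\uL}{\underline{\Lambda}}
\newcommand{\uk}{\underline{k}}
\newcommand{\tE}{\widetilde E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
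\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Infl}{Infl}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{center}
{\large\bfseries LOCALIZING IDEALS OF BREDON COHOMOLOGY\\[1mm]
FOR COMPACT LIE GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bfseries Abstract}
\medskip

\begin{quote}
Let $G$ be a compact Lie group and $\Lambda$ a commutative noetherian
ring. We study the category of modules over the $G$-spectrum that
represents Bredon cohomology with constant coefficients $\Lambda$. We
determine the points of its Balmer spectrum in terms of $p$-toral
subgroups and the cohomology of their Weyl groups, and we prove that its
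localizing ideals correspond to arbitrary sets of points. The category is
stratified if and only if $G$ has rank at most one or $\Lambda$ has
positive characteristic. It satisfies the telescope conjecture in all
cases.
\end{quote}

\section{Introduction}

A basic question about a rigidly-compactly generated tensor-triangulated
category $\T$ is whether its localizing ideals can be read off from the
Balmer spectrum. The best possible answer is a bijection
\[
 \{\text{localizing ideals of }\T\}\longleftrightarrow
 \{\text{subsets of }\Spc(\T^c)\}.
\]
Neeman found such a bijection for commutative noetherian rings
\cite{Nee}, and Benson, Iyengar and Krause for modular representations of
finite groups \cite{BIKb}. When it is given by Balmer--Favi support, $\T$
is called stratified \cite{BHS}. Stratification forces the spectrum to be
weakly noetherian \cite[Theorem~A]{Zou}.

The ordinary cohomology theory of equivariant topology is Bredon
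cohomology with constant coefficients, $X\mapsto H^*(X/G;\Lambda)$. For a
compact Lie group $G$ it is represented by a ring $G$-spectrum $\uL$
\cite{LMM}. We write $\T(G;\Lambda)$ for its category of modules. If $G$
is finite, this is the derived category of permutation modules; see
\cite{Fuh}. In that case Balmer and Gallauer computed the spectrum over a
field and proved stratification and the telescope conjecture \cite{BGa}.
Noetherian coefficients were then treated by Dubey and G\'omez
\cite{DG,Gom}; see also \cite{GM}. Profinite groups are studied in
\cite{BGb,Xu}.

For groups of positive dimension, the known classifications concern other
theories, such as Borel cohomology \cite{BeGr} and the rational sphere
\cite{Gre,BBG}. The closest general result is due to Barthel, Heard,
Sanders and Zou \cite{BHSZ}. Extending \cite{BCHNP}, they reduce
homological stratification of a ring $G$-spectrum to that of its geometric
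fixed points. As far as we know, the problem for Bredon cohomology has
remained open. Our first main result solves it for all compact Lie groups.

For a prime $p$, a compact Lie group is \emph{$p$-toral} if it is an
extension of a finite $p$-group by a torus. We call tori \emph{$0$-toral}.

\begin{theorem}\label{thmA}
Let $G$ be a compact Lie group and $\Lambda$ a commutative noetherian
ring. There is a bijection of sets
\[
 \Spc\bigl(\T(G;\Lambda)^c\bigr)\cong
 \coprod_{\fp\in\Spec\Lambda}\ \coprod_{(H)}
 \Spec^hH^*\bigl(B(N_G(H)/H);k(\fp)\bigr),
\]
where $(H)$ runs over the conjugacy classes of closed $p$-toral subgroups
and $p=\operatorname{char}k(\fp)$. The localizing ideals of
$\T(G;\Lambda)$ are in bijection with the subsets of this set, and so are
the colocalizing coideals.
\end{theorem}

For example, if $G$ is the circle and $\Lambda=\mathbb F_p$, there are two
points for each subgroup $C_{p^n}$ and one further point for $G$ itself.
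The bijection with localizing ideals is given by a support defined through
modular fixed points. It need not be the Balmer--Favi support, and we
decide exactly when the category is stratified.

\begin{theorem}\label{thmB}
The category $\T(G;\Lambda)$ is stratified if and only if $G$ has rank at
most one or $n\Lambda=0$ for some integer $n>0$.
\end{theorem}

Thus stratification holds for every $G$ over $\mathbb F_p$, but fails over
$\mathbb Z$ for a two-dimensional torus. This failure does not affect
smashing ideals.

\begin{theorem}\label{thmC}
For all $G$ and $\Lambda$ as above, $\T(G;\Lambda)$ satisfies the
telescope conjecture: every smashing ideal is generated by compact
objects.
\end{theorem}

Two difficulties do not occur for finite groups. In characteristic $p$, a
torus is a limit of finite $p$-subgroups, and its point comes from none of
them. In characteristic zero, tori take the place of elementary abelian
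groups. A torus of rank two has infinitely many subtori, and this produces
a point that is not weakly visible.

Our argument has parallels in Xu's work on Artin motives over local fields
\cite{Xu}, where infinite subgroups cause a similar difficulty. Xu proves
the local-to-global principle separately from pointwise minimality,
obtains minimality from right adjoints, and shows that on a single stratum
only the normalizer contributes to the Mackey formula. The infinite
subgroups are reached through finite stages. We adapt this last idea, and
our proof has analogues of the other steps. Our finite stages are the torsion subgroups of a torus, and they
show that in characteristic $p$ the geometric fixed points of a torus do
not change $\uk$. In characteristic zero we obtain generation from the
standard $t$-structure, which needs no visibility of points. Modular fixed
points, and the use of orientation classes to separate points, are due to
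Balmer and Gallauer \cite{BGa} for finite groups. The homotopical
construction of the former follows Fuhrmann \cite{Fuh}. We determine only
as much of the topology of the spectrum as the three theorems require.

Section~\ref{s2} constructs the points and their support theory.
Section~\ref{s3} gives the obstruction in characteristic zero.
Section~\ref{s4} analyzes $p$-toral groups and proves the local-to-global
principle. Section~\ref{s5} separates the points by compact objects.
Section~\ref{s6} proves pointwise minimality and Theorem~\ref{thmA}, and
Section~\ref{s7} proves Theorems~\ref{thmB} and~\ref{thmC}.

\section{Preliminaries}\label{s2}

We first fix notation and construct the functors that detect points. See
\cite{LMS,Sch} for equivariant spectra and \cite{BF,BHS} for
tensor-triangular geometry.

\begin{hypothesis}
Throughout, $G$ is a compact Lie group, $\Lambda$ is a commutative
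noetherian ring, and $k$ is a field of characteristic $p\geq0$. All
subgroups are closed.
\end{hypothesis}

\begin{convention}
A group is \emph{$p$-elementary} if it is an elementary abelian $p$-group
($p>0$) or a torus ($p=0$). We write $K\leq_GL$ if $K$ is conjugate to a
subgroup of $L$. Induction on $G$ means induction on the pair
$(\dim G,|\pi_0G|)$, ordered lexicographically. We write $\Loc$ and
$\Loc^\otimes$ for generated localizing subcategories and ideals, and
$\End(c)=c\otimes c^\vee$. A coideal is closed under $\hom(t,-)$ for all
$t$. The right adjoint $F_*$ of a geometric functor $F$ preserves
coproducts and has a right adjoint $F^!$. We have
$F_*(F(t)\otimes a)\simeq t\otimes F_*a$ and
$\hom(F_*a,t)\simeq F_*\hom(a,F^!t)$ \cite{BDS}.
\end{convention}

\begin{recollection}\label{recG}
We use the following standard facts about the $\infty$-category $\Sp_G$ of
$G$-spectra. They also apply to modules over a connective commutative ring
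$G$-spectrum.
\begin{enumerate}
\item There is a $t$-structure, compatible with filtered colimits, that is
detected by the homotopy groups $\pi^L_*$ for $L\leq G$. Induction and
tensor products preserve connective objects. An object is connective if
and only if all its geometric fixed points are.
\item For $H$ normal in $G$, let $E[H]$ be the universal space for the
subgroups not containing $H$, and let $\tE[H]$ be the cofiber of
$E[H]_+\to S^0$. The modules over $\tE[H]$ are the objects that vanish on
these subgroups. Fixed points identify them with $\Sp_{G/H}$, and
$\Phi^HX=(\tE[H]\otimes X)^H$. For connective $X$, the group
$\pi_0\Phi^GX$ is the quotient of $\pi_0^GX$ by all proper transfers.
\item For $L\leq G$ and $V=\operatorname{Lie}G/\operatorname{Lie}L$, one
has the Wirthm\"uller isomorphism
$\Ind_L^GY\simeq\Coind_L^G(S^V\otimes Y)$.
\item A finite $K$-CW structure on $G/L$ filters $\Res_K\Ind_L^GY$ by
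shifts of the objects $\Ind_{K\cap gLg^{-1}}^K(gY)$. Hence
$\Phi^K\Ind_L^GY$ is a finite extension of shifts of objects $\Phi^K(gY)$
with $K\leq gLg^{-1}$.
\end{enumerate}
\end{recollection}

\begin{recollection}\label{recH}
The Borel spectrum $b\Lambda=F(EG_+,H\Lambda)$ has
$\pi_n^Lb\Lambda=H^{-n}(BL;\Lambda)$. Its connective cover is $\uL$, which
is therefore a commutative $\Lambda$-algebra in $\Sp_G$. We put
$\T(G;\Lambda)=\Mod_{\uL}(\Sp_G)$. For connective $X$ we have
\begin{equation}\label{eqBorel}
 [X,\uL]^G=H^0(X_{hG};\Lambda).
\end{equation}
For $N$ normal in $G$, this gives a ring map $\Infl\uL\to\uL$. Its adjoint
$\uL\to\uL^N$ is an equivalence, as one sees on homotopy groups. By the
projection formula, inflation is then an isomorphism
\begin{equation}\label{eqInfl}
 \pi_*^{G/N}(Y\otimes\uL)\cong\pi_*^G(\Infl Y\otimes\uL)
 \qquad(Y\in\Sp_{G/N}).
\end{equation}
The transfer of $1\in\pi_0^L\uL$ to $G$ is the Euler characteristic
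$\chi(G/L)$. We write $R_G=\Phi^G\uk$.
\end{recollection}

\begin{lemma}\label{lemPi0}
If $G$ is not $p$-toral, then $R_G=0$. If $H$ is a normal $p$-toral
subgroup of $G$, then $\Phi^H\uk\in\Sp_{G/H}$ is connective with zeroth
truncation $\uk$.
\end{lemma}

\begin{proof}
The ring $R_G$ is connective, and $\pi_0R_G$ is the quotient of $k$ by the
numbers $\chi(G/L)$ for $L\neq G$. Let $T$ be a maximal torus. If $p>0$,
let $L$ be the preimage of a Sylow $p$-subgroup of $N_G(T)/T$; if $p=0$,
let $L=T$. Then $\chi(G/L)=[N_G(T):L]$ is nonzero in $k$. This proves the
first claim.

For $H$ $p$-toral and $L<H$, we have $\chi(H/L)=\chi((H/L)^H)=0$ in $k$.
Thus $\pi_0R_H=k$. The map $\uk=\uk^H\to\Phi^H\uk$ has connective fiber,
so each ring $\pi_0^{L/H}\Phi^H\uk$ is a quotient of $k$. It is nonzero
because it maps to $\pi_0R_H$.
\end{proof}

\begin{definition}
For $H$ normal and $p$-toral, the \emph{modular fixed points} are
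\[
 \Psi^H:\T(G;k)\longrightarrow\T(G/H;k),\qquad
 \Psi^H(t)=\uk\otimes_{\Phi^H\uk}\Phi^H(t).
\]
By Lemma~\ref{lemPi0}, the $k$-algebra map $\Phi^H\uk\to\uk$ is unique.
Hence these functors are transitive, commute with restriction and
conjugation, and satisfy $\Psi^H\Infl\simeq\mathrm{id}$.
\end{definition}

\begin{recollection}\label{recBIK}
Let $A$ be $p$-elementary and put $S_A=\Phi^Abk$. The space $\tE[A]$ is a
colimit of spheres of sums of nontrivial characters. So the Thom
isomorphism gives
\[
 \pi_{-*}S_A=H^*(BA;k)[c_1(\lambda)^{-1}\mid\lambda\neq1].
\]
Let $V_A^+$ be the set of homogeneous primes of this noetherian ring, and
let $\Gamma_\fr\neq0$ be the local cohomology module of $S_A$ at
$\fr\in V_A^+$. Modules over $C^*(BA;k)$ are stratified and costratified
by $H^*(BA;k)$. For $p>0$ this is \cite{BK,BIKb,BIKc}, and for $p=0$ it is
the case of a formal polynomial algebra in \cite{BIKa,BIKc}. For
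$S_A$-modules $M$ and $M'$ it gives the following.
\begin{enumerate}
\item $S_A\in\Loc(\Gamma_\fr\mid\fr\in V_A^+)$.
\item If $\Gamma_\fr\otimes M\neq0$, then $\Gamma_\fr\in\Loc(M)$. If
moreover $\Gamma_\fr\otimes M'\neq0$, then
$\Gamma_\fr\otimes M\otimes M'\neq0$.
\item If $\hom(\Gamma_\fr,M)\neq0$, then the colocalizing subcategory it
generates contains $\hom(\Gamma_\fr,M')$.
\end{enumerate}
For compact $M$, we have $\Gamma_\fr\otimes M\neq0$ if and only if
$M_\fr\neq0$.
\end{recollection}

\begin{definition}\label{defPoint}
A \emph{$p$-section} of $G$ is a pair $H\trianglelefteq K$ of $p$-toral
subgroups such that $A=K/H$ is $p$-elementary. It gives a geometric
functor
\[
 \psi^{K,H}:\T(G;k)\longrightarrow\Mod(S_A),\qquad
 t\longmapsto\Phi^A\bigl(bk\otimes_{\uk}\Psi^H\Res_Kt\bigr).
\]
This is $\Phi^K$ followed by extension of scalars along a ring map
$R_K\to S_A$.

A \emph{point} is a tuple $x=(\fp,K,H,\fr)$. Here $\fp\in\Spec\Lambda$,
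the field $k=k(\fp)$ has characteristic $p$, the pair $H\trianglelefteq K$
is a $p$-section, and $\fr\in V^+_{K/H}$. Let $\psi_x$ be base change to
$k$ followed by $\psi^{K,H}$, and put
\[
 \kappa_x=(\psi_x)_*\Gamma_\fr\in\T(G;\Lambda).
\]
Conjugate points give isomorphic objects. Let $X_G$ be the set of
$G$-conjugacy classes of points, and define
\[
 \supp(t)=\{x\in X_G\mid\Gamma_\fr\otimes\psi_x(t)\neq0\}
         =\{x\in X_G\mid\kappa_x\otimes t\neq0\}.
\]
The two sets agree by the projection formula, since $(\psi_x)_*$ is
conservative. Recollection~\ref{recBIK}(2) gives
\begin{equation}\label{eqTensor}
 \supp(s\otimes t)=\supp(s)\cap\supp(t).
\end{equation}
Hence $\cP_x=\{c\text{ compact}\mid x\notin\supp(c)\}$ is a prime ideal.
We write $y\rightsquigarrow x$, and say that $y$ generalizes $x$, if
$\cP_x\subseteq\cP_y$.
\end{definition}

\section{The obstruction in characteristic zero}\label{s3}

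In this section we find the point responsible for the negative direction
of Theorem~\ref{thmB}. The reason is that a compact object involves only
finitely many characters of a torus.

\begin{proposition}\label{propObs}
Suppose that $k=k(\fp)$ has characteristic zero and that $T\leq G$ is a
torus of dimension two. Put $x=(\fp,T,T,0)$, and put $y_H=(\fp,T,H,0)$ for
each circle $H\leq T$. Then every $y_H$ generalizes $x$. Moreover, if $c$
is compact and $x\in\supp(c)$, then $y_H\in\supp(c)$ for some $H$.
\end{proposition}

\begin{proof}
For compact $c$, let $M=\Phi^T(\uk\otimes_{\uL}c)$. This is a perfect
module over the connective ring $R_T$, and $\psi_x(c)=k\otimes_{R_T}M$ with
$k=\pi_0R_T$. If $\psi_x(c)=0$, then $M$ has no lowest nonzero homotopy
group, so $M=0$ and $\psi_{y_H}(c)=0$. This proves the first claim.

Now suppose that $\psi_x(c)\neq0$. The ring $R_T$ is the filtered colimit
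of the rings $R(V)=(S^{\infty V}\otimes\uk)^T$, where $V$ runs over finite
sums of distinct nontrivial characters. Each $R(V)$ is connective with
$\pi_0=k$. As $M$ is perfect, $M\simeq R_T\otimes_{R(V)}M_0$ for some $V$
and some $R(V)$-module $M_0$.

Choose a circle $H$ on which every summand of $V$ is nontrivial. Then
$V^H=0$, so there are ring maps
\[
 S^{\infty V}\otimes\uk\longrightarrow\tE[H]\otimes\uk
 \longrightarrow\Psi^H_*(\uk).
\]
The last ring has $T$-fixed points $k$. Hence the map $R(V)\to S_{T/H}$
factors through the truncation $R(V)\to k$, and
\[
 \psi_{y_H}(c)\simeq S_{T/H}\otimes_k(k\otimes_{R(V)}M_0)
 \simeq S_{T/H}\otimes_k\psi_x(c)\neq0.
\]
Since $\pi_*S_{T/H}$ is a graded field, $y_H\in\supp(c)$.
\end{proof}

\section{$p$-toral groups and the local-to-global principle}\label{s4}

In this section we prove that the objects $\kappa_x$ generate. We treat in
turn tori in characteristic $p$, finite $p$-groups, and $p$-elementary
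groups.

\begin{proposition}\label{propTorus}
Let $p>0$, and let $K$ be a compact Lie group whose identity component $T$
is a torus. Then $\Phi^T\uk\to\uk$ is an equivalence in $\Sp_{K/T}$. Hence
$\tE[T]\otimes\uk\simeq\Psi^T_*(\uk)$.
\end{proposition}

\begin{proof}
The map has the section $\uk^T\to\Phi^T\uk$, whose fiber is
$(E[T]_+\otimes\uk)^T$. Write $h_*(Z)=\pi_*^K(Z_+\otimes\uk)$. We may
replace $K$ by any subgroup containing $T$, so it suffices to prove that
$h_*(E[T])=0$. Let $T_n\leq T$ be the subgroup of elements of order
dividing $p^n$. It is finite and normal in $K$.

We first claim that if $L\leq K$ does not contain $T_n$, then
$h_*(K/L)\to h_*(K/L')$ is zero for $L'=LT_n$. The groups $L$ and $L'$
have the same Lie algebra. Put
$V=\operatorname{Lie}K/\operatorname{Lie}L'$. The Wirthm\"uller
isomorphism identifies our map with the transfer
\[
 \pi_*^L(S^V\otimes\uk)\longrightarrow\pi_*^{L'}(S^V\otimes\uk).
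\]
The group $T_n$ acts trivially on $V$, and $L'/T_n=L/(L\cap T_n)$. By
\eqref{eqInfl}, restriction from $L'$ to $L$ is therefore an isomorphism
between these two groups. Restriction followed by transfer is
multiplication by $[L':L]$, a positive power of $p$. This proves the
claim.

Let $Z$ be a finite $K$-CW complex whose isotropy groups do not contain
$T$. The union of the $T_n$ is dense in $T$, so for large $n$ no isotropy
group contains $T_n$. By the claim, $Z\to Z/T_n$ is zero in $h_*$ on each
quotient of the skeletal filtration. It thus lowers the skeletal
filtration of $h_*$ by one. The isotropy groups of $Z/T_n$ still have
dimension less than $\dim T$, so we can repeat the argument. After
$\dim Z+1$ steps we find $m$ such that $h_*(Z)\to h_*(Z/T_m)$ is zero.

By the universal property of $E[T]$, any map $Z\to E[T]$ factors up to
homotopy through $Z/T_m$. Since $h_*(E[T])$ is the colimit over finite
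subcomplexes, it vanishes.
\end{proof}

\begin{lemma}\label{lemFrattini}
Let $K$ be a finite $p$-group with Frattini subgroup $F$, and put $A=K/F$.
Then $\tE[K]\otimes\uk\simeq\Psi^F_*(\tE[A]\otimes\uk)$.
\end{lemma}

\begin{proof}
Consider the unit map from the left side to the right side. Both sides
vanish on proper subgroups. On $K$-fixed points it is a map $R_K\to R_A$
that is left inverse to inflation. A subgroup $L$ is proper if and only if
$LF$ is, so $\tE[K]=\Infl\tE[A]$. By \eqref{eqInfl}, inflation
$R_A\to R_K$ is an equivalence.
\end{proof}

\begin{lemma}\label{lemElem}
Let $A$ be $p$-elementary. Suppose that $t\in\T(A;k)$ is coconnective and
$\Res_1t=0$. Then $t$ lies in the localizing subcategory generated by the
images of the functors $\Psi^J_*$, where $J\neq1$ runs over the $p$-toral
subgroups of $A$.
\end{lemma}

\begin{proof}
Since $t$ is the colimit of the bounded objects $\tau_{\geq-n}t$, we may
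assume that $t$ lies in the heart. We show that if $t\neq0$, then it has a
nonzero subobject in the image of some $\Psi^J_*$. The quotient again
satisfies the hypothesis. So transfinite induction writes $t$ as a
continuous union of subobjects with such subquotients, which proves the
lemma.

Choose $J$ minimal with $\pi_0^Jt\neq0$. Then $J\neq1$, and $\Res_Jt$ is a
nonzero module over $\tE[J]\otimes\uk$. Hence $J$ is $p$-toral by
Lemma~\ref{lemPi0}. A nonzero element of $\pi_0^Jt$ gives a nonzero map
\[
 Y=\Ind_J^A(\tE[J]\otimes\uk)\longrightarrow t.
\]
As $Y$ is connective, the image $t'$ of $\pi_0Y$ in $t$ is nonzero. By
Recollection~\ref{recG}(4), $\Phi^LY=0$ for $L\neq J$. Therefore $Y$, and
with it $t'$, vanishes on all subgroups not containing $J$. Thus $t'$
corresponds to a $\Phi^J\uk$-module in the heart of $\Sp_{A/J}$. Such a
module is a module over the zeroth truncation $\uk$. Hence $t'$ lies in
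the image of $\Psi^J_*$.
\end{proof}

\begin{theorem}\label{thmLGP}
We have $\T(G;\Lambda)=\Loc(\kappa_x\mid x\in X_G)$. In particular, an
object with empty support is zero.
\end{theorem}

\begin{proof}
We first work over a field $k$. Let $\cL(G)\subseteq\T(G;k)$ be the
localizing subcategory generated by the objects $\psi^{K,H}_*(S_{K/H})$
for all $p$-sections. It contains the image of each $\psi^{K,H}_*$, since
$\Mod(S_{K/H})$ is generated by its unit. By the projection formula it is
an ideal. We prove $\uk\in\cL(G)$ by induction on $G$.

A $p$-section of a subgroup $L$ is a $p$-section of $G$. So is the
preimage of a $p$-section of $G/J$, if $J$ is normal and $p$-toral. By
induction, $\cL(G)$ therefore contains
\begin{enumerate}
\item[(a)] the image of $\Coind_L^G$ for every $L\neq G$;
\item[(b)] the image of $\Psi^J_*$ for every normal $p$-toral $J\neq1$.
\end{enumerate}
By (a) and the Wirthm\"uller isomorphism, it contains $E[J]_+\otimes t$
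for every normal subgroup $J$ and every $t$. There are four cases.

If $G$ is not $p$-toral, then $\tE[G]\otimes\uk=0$ by Lemma~\ref{lemPi0},
and we are done.

If $p>0$ and $G$ is $p$-toral with identity component $T\neq1$, then
$\tE[T]\otimes\uk\in\cL(G)$ by Proposition~\ref{propTorus} and (b).

If $G$ is a finite $p$-group that is not elementary abelian, then
$\tE[G]\otimes\uk\in\cL(G)$ by Lemma~\ref{lemFrattini} and (b).

Finally, let $G$ be $p$-elementary. The object $\tE[G]\otimes bk$ is the
generator $\psi^{G,1}_*(S_G)$, so $bk\in\cL(G)$. The fiber of $\uk\to bk$
is coconnective and vanishes on the trivial subgroup. It lies in $\cL(G)$
by Lemma~\ref{lemElem} and (b). This completes the induction.

Now $\Lambda\in\Loc(k(\fp)\mid\fp\in\Spec\Lambda)$ in $D(\Lambda)$
\cite{Nee}, and $\uL\otimes_\Lambda k(\fp)\simeq\underline{k(\fp)}$.
Together with Recollection~\ref{recBIK}(1), this gives
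$\uL\in\Loc(\kappa_x\mid x\in X_G)$. The latter is an ideal, because
$t\otimes\kappa_x=(\psi_x)_*(\psi_x(t)\otimes\Gamma_\fr)$ lies in
$\Loc(\kappa_x)$.
\end{proof}

\section{Selected coinduction}\label{s5}

In this section we show that distinct elements of $X_G$ give distinct
primes. We build compact objects on a $p$-toral subgroup $K$ and coinduce
them to $G$. At points with group $K$, only the normalizer of $K$
contributes, as in \cite[Proposition~6.13]{Xu}.

\begin{notation}
Fix $\fp$, put $k=k(\fp)$, and fix a $p$-toral subgroup $K$. Let $\Xi$ be
the set of nontrivial characters $\lambda:K\to S^1$, where we require
$\lambda^p=1$ if $p>0$. For $\lambda\in\Xi$, let
$a_\lambda:S^0\to S^\lambda$ be the inclusion. The spectrum
$S^{2-\lambda}$ is connective by Recollection~\ref{recG}(1). By
\eqref{eqBorel}, its Thom class defines
\[
 u_\lambda:S^2\longrightarrow S^\lambda\otimes\uL.
\]
Let $O=\Lambda[t_\lambda\mid\lambda\in\Xi]$ with $|t_\lambda|=2$, and map
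$O$ to $\pi_*\Phi^K\uL$ by $t_\lambda\mapsto\Phi^K(u_\lambda)$. For
$x=(\fp,K,H,\fr)$, let $\fa_x\subseteq O$ be the preimage of $\fr$. The
group $N_G(K)$ acts on $O$ through its finite group of components, and
$\fa_{gx}=g\fa_x$.
\end{notation}

\begin{lemma}\label{lemIdeal}
Let $x=(\fp,K,H,\fr)$ and $x'=(\fp,K,H',\fr')$, and suppose that
$\fa_x\subseteq\fa_{x'}$. Then $H\leq H'$. If $H=H'$, then
$\fr\subseteq\fr'$. In particular, $\fa_x$ determines $x$.
\end{lemma}

\begin{proof}
Put $A=K/H$. If $\lambda|_H\neq1$, then $\Psi^H(u_\lambda)$ lies in
$\pi_2^A\uk=0$. If $\lambda|_H=1$, then $u_\lambda$ is inflated from $A$,
and $a_\lambda=\pm c_1(\lambda)u_\lambda$ in Borel cohomology. So the
image of $t_\lambda$ in $\pi_*S_A$ is $0$ in the first case and
$\pm c_1(\lambda)^{-1}$ in the second. Thus $t_\lambda\notin\fa_x$ if and
only if $\lambda|_H=1$. Since $H$ is the intersection of the kernels of
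these characters, the first claim follows.

Suppose that $H=H'$, and let $z\in\fr$ be homogeneous. Some power of $z$
lies in the subring $k[c_1(\lambda)^{\pm1}]$. After multiplication by
suitable $t_\lambda$ and by an element of $\Lambda\setminus\fp$, which are
units in $\pi_*S_A$, this power comes from $O$. It then comes from
$\fa_x\subseteq\fa_{x'}$, so $z\in\fr'$.
\end{proof}

\begin{proposition}\label{propCoind}
Let $I\subseteq O$ be an ideal generated by finitely many homogeneous
elements. There is a compact object $c(K,I)\in\T(G;\Lambda)$ such that:
\begin{enumerate}
\item if $(\fp',K',H',\fr')$ lies in its support, then $K'\leq_GK$;
\item a point $x=(\fp,K,H,\fr)$ lies in its support if and only if
$I\subseteq g\fa_x$ for some $g\in N_G(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f$ be a generator of degree $2m$, involving the characters
$\lambda_1,\dots,\lambda_s$. Replace each monomial
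$\prod t_{\lambda_i}^{m_i}$ of $f$ by
$\prod u_{\lambda_i}^{m_i}a_{\lambda_i}^{m-m_i}$. This gives a map
$S^{2m}\otimes\uL\to S^{m(\lambda_1+\dots+\lambda_s)}\otimes\uL$ in
$\T(K;\Lambda)$ with geometric fixed points $f$. Let $d$ be the tensor
product of the cones of these maps. The functor $\psi_x$ factors through
$\T(K;\Lambda)$, and $\psi_x(d)$ is the Koszul object on the generators of
$I$. Hence $\psi_x(d)_\fr\neq0$ if and only if $I\subseteq\fa_x$.

Put $c(K,I)=\Coind_K^G\End(d)$. By the Wirthm\"uller isomorphism, it is
induced from $d'=S^{-V}\otimes\End(d)$ for a representation $V$. So it is
compact, and (1) follows from Recollection~\ref{recG}(4).

The counit $\Res_Kc(K,I)\to\End(d)$ is a map of algebras, and an algebra
that maps to a nonzero algebra is nonzero. Thus $I\subseteq\fa_{gx}$
implies that $gx$ lies in the support, and $gx=x$ in $X_G$. Conversely, by
Recollection~\ref{recG}(4), $\psi_x(c(K,I))$ is a finite extension of
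shifts of objects $\psi_x(gd')$ with $K\leq gKg^{-1}$. This condition
means $g\in N_G(K)$. If $I\not\subseteq g\fa_x$ for all such $g$, all
these objects vanish at $\fr$.
\end{proof}

\begin{corollary}\label{corSpec}
Suppose that $y\rightsquigarrow x$. Then $\fp_y\subseteq\fp_x$ and
$K_x\leq_GK_y$. If $\fp_x=\fp_y$ and $K_x=K_y=K$, then
$\fa_y\subseteq g\fa_x$ for some $g\in N_G(K)$. Consequently:
\begin{enumerate}
\item the map $X_G\to\Spc(\T(G;\Lambda)^c)$, $x\mapsto\cP_x$, is
injective;
\item there is no infinite sequence
$x_1\rightsquigarrow x_2\rightsquigarrow\cdots$ of distinct points.
\end{enumerate}
\end{corollary}

\begin{proof}
Every compact object supported at $y$ is supported at $x$. Apply this to
the cones of the elements of $\fp_y$ and to $c(K_y,0)$. This gives the
first two assertions. If the third fails, choose a homogeneous element of
$\fa_y\setminus g\fa_x$ for each of the finitely many ideals $g\fa_x$. Let
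$I$ be generated by these elements. Then $c(K,I)$ is supported at $y$ but
not at $x$, a contradiction.

If $\cP_x=\cP_y$, then $\fp_x=\fp_y$, and we may assume $K_x=K_y$. We get
$\fa_y\subseteq g\fa_x\subseteq gg'\fa_y$. As $gg'$ acts with finite
order, these are equalities. So $y=gx$ by Lemma~\ref{lemIdeal}.

In a sequence as in (2), the primes $\fp$ ascend and the groups $K$
descend, so both become constant. After conjugation the ideals $\fa$
ascend. By Lemma~\ref{lemIdeal} the groups $H$ then ascend. They become
constant, since they have finite index in $K$ if $p>0$ and are tori if
$p=0$. Finally the primes $\fr$ ascend in a noetherian ring.
\end{proof}

\section{Pointwise minimality and classification}\label{s6}

In this section we combine the previous two to prove Theorem~\ref{thmA}.
We write $\T=\T(G;\Lambda)$. Minimality at a point comes from a right
adjoint, as in \cite[Lemma~7.2]{Xu} and \cite{BGa}.

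\begin{proposition}\label{propMin}
If $x\in\supp(t)$, then $\kappa_x\in\Loc^\otimes(t)$. Moreover,
$\supp(\kappa_x)=\{x\}$.
\end{proposition}

\begin{proof}
By Recollection~\ref{recBIK}(2), $\Gamma_\fr\in\Loc(\psi_xt)$. Applying
$(\psi_x)_*$ gives $\kappa_x\in\Loc(t\otimes(\psi_x)_*\one)$, which is the
first claim.

Let $y\neq x$. By Corollary~\ref{corSpec}, some compact $c$ is supported
at exactly one of the two points, say at $x$. Then
$\kappa_x\in\Loc^\otimes(c)$ and $c\otimes\kappa_y=0$, so
$\kappa_x\otimes\kappa_y=0$. This conclusion is symmetric in $x$ and $y$.
Thus $\supp(\kappa_x)\subseteq\{x\}$. Equality holds by
Theorem~\ref{thmLGP}, since $\kappa_x\neq0$.
\end{proof}

\begin{theorem}\label{thmClass}
Support is a bijection from the localizing ideals of $\T$ to the subsets
of $X_G$. The colocalizing coideals also correspond bijectively to the
subsets of $X_G$.
\end{theorem}

\begin{proof}
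By Theorem~\ref{thmLGP}, every $t$ lies in
$\Loc(t\otimes\kappa_x\mid x\in\supp(t))$. With
Proposition~\ref{propMin} we get
\[
 \Loc^\otimes(t)=\Loc^\otimes(\kappa_x\mid x\in\supp(t)).
\]
So a localizing ideal is determined by its support. For $U\subseteq X_G$,
the ideal $\Loc^\otimes(\kappa_x\mid x\in U)$ has support $U$.

Define the cosupport of $t$ to be the set of $x$ for which
\[
 \hom(\kappa_x,t)\simeq(\psi_x)_*\hom(\Gamma_\fr,\psi_x^!t)
\]
is nonzero. By Theorem~\ref{thmLGP}, $t$ lies in the colocalizing
subcategory generated by these objects. If $x$ is in the cosupport, then
by Recollection~\ref{recBIK}(3) the colocalizing subcategory generated by
$\hom(\kappa_x,t)$ contains $\hom(\kappa_x,t')$ for all $t'$. Hence a
colocalizing coideal is determined by its cosupport. Finally,
$\hom(\kappa_x,\kappa_x)$ is nonzero and has cosupport $\{x\}$, because
$\kappa_x\otimes\kappa_y=0$ for $y\neq x$. So every subset occurs.
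\end{proof}

\begin{notation}\label{notN}
For a prime $\cP$ of $\T^c$, let $f_\cP$ be the idempotent algebra of the
finite localization away from $\cP$. Choose representatives for the
compact objects outside $\cP$, and put
\[
 N_\cP=f_\cP\otimes\bigotimes_{c\notin\cP}\End(c).
\]
The infinite tensor product is the filtered colimit of the finite ones.
Each finite stage is a nonzero algebra, because $\cP$ is prime. Since the
unit is compact, $N_\cP\neq0$.
\end{notation}

\begin{proposition}\label{propSpc}
The map $X_G\to\Spc(\T^c)$ is bijective, and $\supp(N_{\cP_x})=\{x\}$.
\end{proposition}

\begin{proof}
Let $\cP$ be prime. By Theorem~\ref{thmLGP} there is $x\in\supp(N_\cP)$.
By \eqref{eqTensor}, $x\in\supp(c)$ for all $c\notin\cP$. Also
$x\notin\supp(d)$ for $d\in\cP$, since $d\otimes f_\cP=0$. Thus
$\cP_x=\cP$. Injectivity is Corollary~\ref{corSpec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
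It remains to count the points. Fix $\fp$ and a $p$-toral subgroup $H$,
and put $W=N_G(H)/H$. The $p$-sections $H\trianglelefteq K$ correspond to
the $p$-elementary subgroups $A\leq W$. We must show that restriction
identifies the $W$-conjugacy classes of pairs $(A,\fr)$, $\fr\in V_A^+$,
with $\Spec^hH^*(BW;k)$. For $p>0$ this is Quillen's stratification
theorem for the compact Lie group $W$ \cite{Qui}.

For $p=0$, let $T$ be a maximal torus of $W$. Then
$H^*(BW;k)=H^*(BT;k)^{N_W(T)}$, so its homogeneous primes are the
$N_W(T)$-orbits of those of $H^*(BT;k)$. Each homogeneous prime of
$H^*(BT;k)$ comes from a unique pair $(A,\fr)$ with $A\leq T$. Namely, $A$
is the identity component of the common kernel of the characters whose
Chern classes lie in the prime. Every torus in $W$ is conjugate into $T$,
and every conjugation between subtori of $T$ is induced by an element of
$N_W(T)$. This gives the required bijection.
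\end{proof}

\section{Stratification and the telescope conjecture}\label{s7}

In this section we prove the remaining two theorems. We identify $X_G$
with $\Spc(\T^c)$. If $e\to\one\to f$ is an idempotent triangle, then
$\supp(e)$ and $\supp(f)$ are complementary by \eqref{eqTensor}. For the
finite localization attached to a Thomason subset $Z$, we have
$\supp(e_Z)=Z$. For compact $d$ we write $e_d$ and $f_d$ when
$Z=\supp(d)$.

Recall that $x$ is weakly visible if $\{x\}=Z\setminus Z'$ for Thomason
subsets $Z,Z'$. Equivalently, some compact object is supported at $x$ and
at no proper generalization of $x$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Suppose that $G$ has rank at least two and that no positive integer
vanishes in $\Lambda$. Then $\Lambda$ has a residue field of
characteristic zero. In Proposition~\ref{propObs}, the points $y_H$ are
distinct from $x$ by Corollary~\ref{corSpec}. So $x$ is not weakly
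visible, and $\T$ is not stratified by \cite[Theorem~A]{Zou}.

In the remaining cases, let $x=(\fp,K,H,\fr)$. We claim that there is a
finitely generated homogeneous ideal $I\subseteq\fa_x$ such that
$I\subseteq\fa_y$ implies $\fa_x\subseteq\fa_y$ for all points $y$ with
the same $\fp$ and $K$. If $p>0$, then $\Xi$ is finite and $O$ is
noetherian, so we take $I=\fa_x$. If $p=0$, then $\dim K\leq1$ and there
are at most two such points $y$, so the claim is clear.

Let $c$ be the tensor product of $c(K,I)$ with the Koszul object on
generators of $\fp$. It is supported at $x$. Suppose that $y\in\supp(c)$
generalizes $x$. By Proposition~\ref{propCoind} and
Corollary~\ref{corSpec}, $\fp_y=\fp$, and we may assume $K_y=K$. The same
results give $\fa_x\subseteq g\fa_y$ and $\fa_y\subseteq g'\fa_x$ for some
$g,g'\in N_G(K)$. Hence $y=x$ in $X_G$, and $x$ is weakly visible.

The Balmer--Favi idempotent $e_Z\otimes f_{Z'}$ of $x$ has support
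$\{x\}$. By \eqref{eqTensor} and Theorem~\ref{thmLGP}, Balmer--Favi
support therefore agrees with ours. Now apply Theorem~\ref{thmClass}.
\end{proof}

The next lemma adapts the connectedness argument of \cite[\S9]{BHS} to
points that need not be weakly visible.

\begin{lemma}\label{lemImm}
Let $e\to\one\to f$ be an idempotent triangle. Suppose that
$y\rightsquigarrow x$, that $y\neq x$, and that no point lies strictly
between them. If $x\in\supp(f)$, then $y\in\supp(f)$.
\end{lemma}

\begin{proof}
Suppose that $y\notin\supp(f)$. Consider the algebra
\[
 B=f_{\cP_x}\otimes\bigotimes_{c\notin\cP_y}\End(c).
\]
By \eqref{eqTensor}, its support consists of points between $y$ and $x$.
Both $N_{\cP_x}$ and $N_{\cP_y}$ are tensor multiples of $B$. So
$\supp(B)=\{x,y\}$ by Proposition~\ref{propSpc}.

Choose a compact $d$ supported at $x$ but not at $y$, and put
$\widehat B=\hom(e_d,B)$. Let $d'$ be compact with
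$\supp(d')\subseteq\supp(d)$. Then $\hom(d',B)$ is supported at most at
$x$. It is therefore killed by $e$, which means that it is $f$-local. The
$f$-local objects are closed under limits, and $e_d$ lies in the
localizing subcategory generated by such $d'$. Hence $\widehat B$ is
$f$-local.

The object $f_d\otimes\widehat B$ is a $B$-module, so its support lies in
$\{x,y\}$. It is not supported at $x$ because $f_d$ is not. It is not
supported at $y$ because it is $f$-local. Thus it is zero, and the
fracture square gives a decomposition of algebras
\[
 B\simeq\widehat B\times(f_d\otimes B).
\]
Let $\varepsilon\in\pi_0B$ be the idempotent of the second factor. As the
unit is compact, $\varepsilon$ comes from an idempotent at a finite stage
$f_{\cP_x}\otimes\End(c)$ of $B$. This idempotent splits off a summand
$c_1$ of $f_{\cP_x}\otimes c$. If $B'$ denotes the tensor product of the
remaining factors of $B$, then
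\[
 c_1\otimes c^\vee\otimes B'\simeq f_d\otimes B.
\]
The right side has support $\{y\}$, while $c^\vee\otimes B'$ is supported
at both $x$ and $y$. So $c_1$ is supported at $y$ but not at $x$.

However, $c_1$ is compact in the localization at $x$. By the
Neeman--Thomason theorem, $c_1\oplus\Sigma c_1\simeq f_{\cP_x}\otimes c_2$
for some $c_2\in\T^c$. Then $c_2$ is supported at $y$ but not at $x$,
which contradicts $y\rightsquigarrow x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\cL$ be a smashing ideal with idempotent triangle $e\to\one\to f$,
and put $Y=\supp(f)$. The support of $\cL$ is the complement of $Y$.

First, $Y$ is closed in the constructible topology. Indeed, if
$y\notin Y$, then $f\otimes N_{\cP_y}=0$. The algebra $N_{\cP_y}$ is a
filtered colimit of algebras $f_d\otimes\End(c)$ with $d\in\cP_y$ and
$c\notin\cP_y$. Since the unit is compact, $f\otimes f_d\otimes\End(c)=0$
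for one such pair. So $Y$ misses the constructible neighbourhood
$\supp(c)\setminus\supp(d)$ of $y$.

Second, $Y$ is closed under generalization. Otherwise some $y\notin Y$ has
a specialization in $Y$. The set $Y\cap\overline{\{y\}}$ is closed in the
constructible topology, so by Zorn's lemma it contains a point $x$ with no
proper generalization in it. By Corollary~\ref{corSpec}(2), among the
points $y'\neq x$ with $y\rightsquigarrow y'\rightsquigarrow x$ there is
one with no point strictly between $y'$ and $x$. Lemma~\ref{lemImm} gives
$y'\in Y$, contrary to the choice of $x$.

It follows that the complement of $Y$ is a Thomason subset. The localizing
ideal generated by the compact objects supported there has the same
support as $\cL$. By Theorem~\ref{thmClass}, it equals $\cL$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBG} S.~Balchin, T.~Barthel and J.~P.~C.~Greenlees,
\emph{Prismatic decompositions and rational $G$-spectra}, preprint, 2023.

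\bibitem{BDS} P.~Balmer, I.~Dell'Ambrogio and B.~Sanders,
\emph{Grothendieck--Neeman duality and the Wirthm\"uller isomorphism},
Compos. Math. 152 (2016).

\bibitem{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents
and the telescope conjecture}, Proc. Lond. Math. Soc. 102 (2011).

\bibitem{BGa} P.~Balmer and M.~Gallauer, \emph{The geometry of permutation
modules}, Invent. Math. (2025).

\bibitem{BGb} P.~Balmer and M.~Gallauer, \emph{The spectrum of Artin
motives}, Trans. Amer. Math. Soc. (2025).

\bibitem{BCHNP} T.~Barthel, N.~Castellana, D.~Heard, N.~Naumann and
L.~Pol, \emph{Quillen stratification in equivariant homotopy theory},
Invent. Math. (2025).

\bibitem{BHS} T.~Barthel, D.~Heard and B.~Sanders, \emph{Stratification in
tensor triangular geometry with applications to spectral Mackey functors},
Camb. J. Math. 11 (2023).

\bibitem{BHSZ} T.~Barthel, D.~Heard, B.~Sanders and C.~Zou,
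\emph{Homological stratification and descent}, preprint, 2024.

\bibitem{BeGr} D.~Benson and J.~P.~C.~Greenlees, \emph{Stratifying the
derived category of cochains on $BG$ for $G$ a compact Lie group}, J. Pure
Appl. Algebra 218 (2014).

\bibitem{BIKa} D.~Benson, S.~B.~Iyengar and H.~Krause, \emph{Stratifying
triangulated categories}, J. Topol. 4 (2011).

\bibitem{BIKb} D.~Benson, S.~B.~Iyengar and H.~Krause, \emph{Stratifying
modular representations of finite groups}, Ann. of Math. 174 (2011).

\bibitem{BIKc} D.~Benson, S.~B.~Iyengar and H.~Krause, \emph{Colocalizing
subcategories and cosupport}, J. Reine Angew. Math. 673 (2012).

\bibitem{BK} D.~Benson and H.~Krause, \emph{Complexes of injective
$kG$-modules}, Algebra Number Theory 2 (2008).

\bibitem{DG} U.~V.~Dubey and J.~O.~G\'omez, \emph{The Balmer spectrum of
integral permutation modules}, preprint, 2025.

\bibitem{Fuh} Y.~Fuhrmann, \emph{Modular fixed points in equivariant
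homotopy theory}, preprint, 2025.

\bibitem{Gom} J.~O.~G\'omez, \emph{Fiberwise building and stratification
in tensor triangular geometry}, preprint, 2025.

\bibitem{GM} J.~O.~G\'omez and S.~K.~Miller, \emph{Integral permutation
twisted cohomology: one auspicious twist is all you need},
arXiv:2610.40602.

\bibitem{Gre} J.~P.~C.~Greenlees, \emph{The Balmer spectrum of rational
equivariant cohomology theories}, J. Pure Appl. Algebra 223 (2019).

\bibitem{LMM} L.~G.~Lewis, J.~P.~May and J.~McClure, \emph{Ordinary
$RO(G)$-graded cohomology}, Bull. Amer. Math. Soc. 4 (1981).

\bibitem{LMS} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant
stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Nee} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology
31 (1992).

\bibitem{Qui} D.~Quillen, \emph{The spectrum of an equivariant cohomology
ring I, II}, Ann. of Math. 94 (1971).

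\bibitem{Sch} S.~Schwede, \emph{Global homotopy theory}, Cambridge
University Press, 2018.

\bibitem{Xu} P.~Xu, \emph{Stratification of Artin motives over local
fields}, arXiv:2609.03514.

\bibitem{Zou} C.~Zou, \emph{Support theories for non-Noetherian tensor
triangulated categories}, preprint, 2023.

\end{thebibliography}

\end{document}
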